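# An elementary proof of the Seesanea–Verbitsky theorem on finite energy solutions of $-\Delta_p u=\sigma u^q+\mu$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seesanea and Verbitsky characterized, in terms of Wolff potentials, the measures $\sigma,\mu$ for which $-\Delta_pu=\sigma u^q+\mu$, $0<q<p-1$, has a positive finite energy solution on $\mathbb R^n$, and proved its uniqueness. We give a short proof from textbook facts about Sobolev functions. It uses no pointwise potential estimates for solutions. Wolff's inequality and the Cascante–Ortega–Verbitsky trace theorem for the gradient are not assumed: both are proved along the way by two direct arguments.

## 1. Introduction

All measures are nonnegative, locally finite Borel measures, and all balls are open. For $1<p<n$, let $X=\dot W^{1,p}_0(\mathbb R^n)$ be the completion of $C_c^\infty$ in the norm $\|v\|=\|\nabla v\|_{L^p}$. Sobolev functions are always taken quasicontinuous, and "q.e." means outside a *polar* set, that is, a set of $p$-capacity zero. The Wolff potential of a measure $\nu$ is
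$$W\nu(x)=\int_0^\infty\big(t^{p-n}\nu(B(x,t))\big)^{\frac1{p-1}}\frac{dt}t=\int_0^\infty\big(t^{1-n}\nu(B(x,t))\big)^{\frac1{p-1}}\,dt .$$

A *finite energy solution* of $-\Delta_pu=\sigma u^q+\mu$ is a function $u\in X\cap L^q_{\rm loc}(\sigma)$ such that $u\ge0$ $\sigma$-a.e. and
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int\varphi\,d\omega_u\quad(\varphi\in C_c^\infty),\qquad \omega_u:=u^q\sigma+\mu. \tag{1}$$
It is *positive* if $u>0$ $\sigma$-a.e. A *supersolution*, for any $1<p<\infty$, is a nonnegative $p$-superharmonic function $u\in L^q_{\rm loc}(\sigma)$ with $-\Delta_pu\ge\omega_u$.

**Theorem 1** ([SV, Theorem 1.1]; [CV] for $\mu=0$). *Let $1<p<\infty$ and $0<q<p-1$. Let $\sigma\neq0$ and $\mu$ be measures on $\mathbb R^n$.*

*(a) If $p<n$, a positive finite energy solution exists if and only if*
$$\int(W\sigma)^{\frac{(1+q)(p-1)}{p-1-q}}\,d\sigma<\infty\qquad\text{and}\qquad\int W\mu\,d\mu<\infty. \tag{2}$$
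*The second condition is equivalent to $\mu\in X^*=\dot W^{-1,p'}(\mathbb R^n)$.*

*(b) In that case the solution is positive q.e., and it is the only nonzero finite energy solution.*

*(c) If $p\ge n$, there is no nonzero supersolution.*

Under (2), polar sets turn out to be $(\sigma+\mu)$-null. So the theorem is unchanged if "positive" is taken to mean "positive everywhere".

### Earlier proofs

The proof in [SV] follows Cao and Verbitsky [CV]. It rests on:

- Wolff's inequality [HW];
- the trace theorem of Cascante, Ortega and Verbitsky [COV1, V1];
- the two-sided pointwise estimates of Kilpeläinen and Malý [KM];
- the weak continuity theorem of Trudinger and Wang [TW];
- a pointwise lower bound for supersolutions and a weighted norm inequality for $W$, both from [CV].

One iteration solves an auxiliary integral equation and a second produces a minimal solution. Uniqueness then follows from minimality and convexity.

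Hara and Seesanea [HS] gave another proof of existence, which also covers solutions of infinite energy. It still uses [HW], [KM] and the lower bound of [CV]. Hara [H1, H2] treats bounded domains, with criteria stated through trace inequalities or $p$-superharmonic potentials instead of $W$.

### What is new

The contribution is the proof, which assumes none of the results listed above. The main difficulty is to connect the Wolff potential with the Dirichlet integral. We do this by two arguments that, to my knowledge, are new.

1. **A direct proof of the Hardy inequality with weight $(W\nu)^{1-p}\nu$** (Lemma 2). The inequality is due to Verbitsky [V1]. In [COV2] it is derived from Wolff's inequality, duality and the Carleson embedding theorem. Here it follows by applying Hölder's inequality to the increments of a maximal function.
2. **An explicit test function for the converse** (Proposition 3). It is an upper envelope of radial functions. It replaces the pointwise lower bounds for solutions, and needs no singular integrals or shifted dyadic grids.

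The rest uses familiar ideas: the direct method, Picone's inequality [AlH], and the symmetric uniqueness argument of Brezis–Oswald [BO] and Díaz–Saá [DS]. Passing from a Hardy or Picone inequality to a trace inequality by Hölder's inequality is as in [COV2, HS, H2]. A supremum of building blocks is also used as a test density in [COV2].

An appendix, not needed for Theorem 1, treats the two linear companion theorems of [SV].

## 2. Standard facts

We assume $1<p<n$ unless stated otherwise. The letter $C$ denotes constants depending only on $n$ and the exponents.

We use the Poincaré and Sobolev inequalities, Rellich's theorem, the chain and lattice rules for Sobolev functions, and the $L^p(dx)$ bound for the dyadic maximal operator $M$. In particular, $X$ is reflexive and embeds continuously in $W^{1,p}_{\rm loc}$. We also use three facts about capacity [HKM, Chapters 2 and 4]:

- Quasicontinuous representatives exist and are unique q.e.
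- A sequence converging in $W^{1,p}_{\rm loc}$ has a subsequence converging q.e. to its limit.
- If $K$ is compact and polar, there are $\varphi_j\in C_c^\infty$ with $\varphi_j\ge1$ on $K$ and $\|\varphi_j\|\to0$.

For $r\ge1$, say that a measure $\nu$ satisfies $(T_r)$ if, for some $A<\infty$,
$$\int|\varphi|^r\,d\nu\le A\|\varphi\|^r\qquad(\varphi\in C_c^\infty).$$
By the third fact and inner regularity, such a $\nu$ vanishes on polar sets. By the second fact and Fatou's lemma, **the inequality then holds for all $\varphi\in X$**, with the same $A$. We use this extension freely.

The condition $\nu\in X^*$ means that $|\int\varphi\,d\nu|\le A\|\varphi\|$ on $C_c^\infty$. Applying this to mollifications of $|\varphi|$ shows that it is equivalent to $(T_1)$.

## 3. Wolff potentials and the Dirichlet integral

**Lemma 2.** *For every measure $\nu\ne0$ and every $\varphi\in X$,*
$$\int\frac{|\varphi|^p}{(W\nu)^{p-1}}\,d\nu\le C\|\varphi\|^p .$$

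*Proof.* By Section 2 we may assume $\varphi\in C_c^\infty$. For $k\in\mathbb Z$, let $Q_k(x)$ be the half-open dyadic cube of side $2^k$ containing $x$. Put
$$m_k(x)=\sup_{j\ge k}\frac1{|Q_j(x)|}\int_{Q_j(x)}|\nabla\varphi|\,dy,\qquad d_k=m_k-m_{k+1}\ge0 .$$
Each $d_k$ is constant on dyadic cubes of side $2^k$. Since $m_k\to0$ as $k\to+\infty$, we have $m_k=\sum_{j\ge k}d_j$ and $\sum_jd_j=M|\nabla\varphi|$.

The mean of $\varphi$ over $Q_k(x)$ tends to $\varphi(x)$ as $k\to-\infty$, and to $0$ as $k\to+\infty$. By the $L^1$ Poincaré inequality, the means over $Q_{k-1}(x)$ and $Q_k(x)$ differ by at most $C2^km_k(x)$. Hence, at every point,
$$|\varphi|\le C\sum_k2^km_k=2C\sum_j2^jd_j .$$

Let $w_j(x)=\big(2^{j(p-n)}\nu(Q_j(x))\big)^{1/(p-1)}$. For $\nu$-a.e. $x$, all the $w_j(x)$ are positive. Since $Q_j(x)\subset B(x,t)$ for $\sqrt n\,2^j<t<\sqrt n\,2^{j+1}$, we have $\sum_jw_j\le C\,W\nu$. By Hölder's inequality, $\nu$-a.e.,
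$$|\varphi|^p\le C\Big(\sum_jw_j\Big)^{p-1}\sum_j\frac{2^{jp}d_j^p}{w_j^{p-1}}\le C\,(W\nu)^{p-1}\sum_jd_j^p\,\frac{|Q_j|}{\nu(Q_j)} .$$
Divide by $(W\nu)^{p-1}$, reading the left side as $0$ where $W\nu=\infty$. Then integrate against $\nu$, cube by cube:
$$\int\frac{|\varphi|^p}{(W\nu)^{p-1}}\,d\nu\le C\sum_j\int d_j^p\,dx\le C\int(M|\nabla\varphi|)^p\,dx\le C\|\varphi\|^p.\qquad\square$$

The equivalence below is the trace theorem of [COV1, V1] for the gradient. Its case $r=1$ is the corresponding form of Wolff's theorem.

**Proposition 3.** *Let $1\le r<p$, $\beta=\frac{p-1}{p-r}$ and $s=\beta r$. A measure $\nu$ satisfies $(T_r)$ if and only if $\int(W\nu)^s\,d\nu<\infty$. In that case the map $X\to L^r(\nu)$ is compact.*

*Proof.* We may assume $\nu\ne0$. Write $W=W\nu$, and note that $s\ge\beta\ge1$ and $(\beta-1)p=s-1$.

**Sufficiency.** If $\int W^sd\nu<\infty$, then $0<W<\infty$ $\nu$-a.e. By Hölder's inequality,
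$$\int|\varphi|^r\,d\nu\le\Big(\int|\varphi|^pW^{1-p}\,d\nu\Big)^{r/p}\Big(\int W^s\,d\nu\Big)^{1-r/p},$$
so Lemma 2 gives $(T_r)$.

**Compactness.** Suppose again that $\int W^sd\nu<\infty$, and let $v_k\rightharpoonup0$ in $X$. The sequence $|v_k|$ is bounded in $X$ and tends to $0$ in $L^1_{\rm loc}$ by Rellich's theorem. Hence $|v_k|\rightharpoonup0$ in $X$. By Hölder's inequality,
$$\int|v_k|^r\,d\nu\le\Big(\int|v_k|^pW^{1-p}\,d\nu\Big)^{1-1/\beta}\Big(\int|v_k|\,W^{\beta(r-1)}\,d\nu\Big)^{1/\beta}.$$
The first factor is bounded by Lemma 2. The second tends to $0$, because $W^{\beta(r-1)}\in L^{r'}(\nu)$ defines a bounded functional on $X$ by $(T_r)$.

**Necessity.** Suppose $(T_r)$ holds with constant $A$. We show that $\int W^sd\nu\le CA^{p/(p-r)}$. By restriction to large balls and monotone convergence, we may assume $\nu$ is finite. Fix $\varepsilon>0$ and put
$$h(x,t)=\mathbf 1_{\{t>\varepsilon\}}\big(t^{1-n}\nu(B(x,t))\big)^{\frac1{p-1}},\qquad H(x,t)=\int_t^\infty h(x,\tau)\,d\tau,\qquad g=H^{s-1}h .$$
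Since $\nu$ is finite and $p<n$, both $h$ and $H$ are bounded, and $H(x,t)\to0$ as $t\to\infty$. Therefore
$$E:=\int H(z,0)^s\,d\nu(z)=s\int\!\!\int_0^\infty g(z,t)\,dt\,d\nu(z)<\infty .$$

For each $x$, consider the radial Lipschitz function
$$\psi_x(y)=H(x,|x-y|)^\beta .$$
We show that the gradients of all the $\psi_x$ have a common majorant. For a.e. $y$, with $t=|x-y|$,
$$|\nabla\psi_x(y)|^p=\beta^pH(x,t)^{s-1}h(x,t)^p=\beta^p\,t^{1-n}\int_{B(x,t)}g(x,t)\,d\nu(z). \tag{3}$$
Let $z\in B(x,t)$ and $2\le\lambda\le3$. For $\tau\ge t$ we have $B(x,\tau)\subset B(z,\lambda\tau)$, so $h(x,\tau)\le Ch(z,\lambda\tau)$. Hence $H(x,t)\le CH(z,\lambda t)$ and $g(x,t)\le Cg(z,\lambda t)$. Also $B(x,t)\subset B(y,\lambda t)$. Insert these facts in (3) and average over $\rho=\lambda t\in[2t,3t]$. This gives
$$|\nabla\psi_x(y)|^p\le C\,\Phi(y),\qquad\Phi(y):=\int_0^\infty\rho^{-n}\int_{B(y,\rho)}g(z,\rho)\,d\nu(z)\,d\rho .$$
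The function $\Phi$ does not depend on $x$, and $\int\Phi\,dy=|B(0,1)|\,E/s$ by Tonelli's theorem. In particular $\psi_x\in X$, as the limit of the compactly supported Lipschitz functions $(\psi_x-\delta)_+$ when $\delta\downarrow0$.

Take a dense sequence $(x_j)$ in $\mathbb R^n$ and let $v_N=\max_{j\le N}\psi_{x_j}\in X$. Then $|\nabla v_N|^p\le C\Phi$ a.e., so $\|v_N\|^p\le CE$.

The map $x\mapsto\nu(B(x,\tau))$ is lower semicontinuous, so $H$ is jointly lower semicontinuous by Fatou's lemma. Letting $x_j\to y$ along a subsequence, we get $\lim_Nv_N(y)\ge H(y,0)^\beta$ for every $y$. Monotone convergence and $(T_r)$ now give
$$E\le\lim_N\int v_N^r\,d\nu\le A\,(CE)^{r/p}.$$
Since $E<\infty$, it follows that $E\le CA^{p/(p-r)}$. Finally, $H(\cdot,0)\uparrow W$ as $\varepsilon\downarrow0$. $\square$

## 4. The equation

We begin with the Picone computation, which is valid for all $1<p<\infty$. Let $0\le u\in W^{1,p}_{\rm loc}$ satisfy $-\Delta_pu\ge0$ weakly. Let $\eta\ge0$ be Lipschitz with compact support, let $\varepsilon>0$, and put
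$$a=\Big\|\frac{\eta\,\nabla u}{u+\varepsilon}\Big\|_{L^p},\qquad b=\|\nabla\eta\|_{L^p}.$$
The function $\eta^p(u+\varepsilon)^{1-p}$ is nonnegative, compactly supported and in $W^{1,p}$, so it is an admissible test function. The chain rule and the inequalities of Hölder and Young give
$$0\le\int|\nabla u|^{p-2}\nabla u\cdot\nabla\frac{\eta^p}{(u+\varepsilon)^{p-1}}\,dx\le p\,a^{p-1}b-(p-1)a^p\le b^p. \tag{4}$$
In particular,
$$\Big\|\frac{\eta\,\nabla u}{u+\varepsilon}\Big\|_{L^p}\le\frac p{p-1}\|\nabla\eta\|_{L^p}. \tag{5}$$

**Lemma 4.** *Let $p<n$ and let $u$ be a nonzero finite energy solution. Then:*

*(i) $\omega_u$ satisfies $(T_1)$, and (1) holds for all $\varphi\in X$. In particular, $\int u\,d\omega_u=\|u\|^p$.*

*(ii) $u>0$ q.e.*

*(iii) $\int|v|^pu^{1-p}\,d\omega_u\le\|v\|^p$ for all $v\in X$.*

*Proof.* (i) By (1) and Hölder's inequality, $\omega_u\in X^*$. So $(T_1)$ holds, and both sides of (1) are continuous in $\varphi\in X$.

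(ii) Testing with $u_-=\max(-u,0)$ gives $-\|u_-\|^p=\int u_-\,d\omega_u\ge0$. Thus $u\ge0$ q.e. Letting $\varepsilon\downarrow0$ in (5) shows that $F:=\mathbf 1_{\{u>0\}}|\nabla u|/u$ lies in $L^p_{\rm loc}$.

The functions $f_\varepsilon=\varepsilon/(u+\varepsilon)$ converge boundedly and q.e. to $\mathbf 1_{\{u=0\}}$. Since $\nabla u=0$ a.e. on $\{u=0\}$, we have $|\nabla f_\varepsilon|\le f_\varepsilon F$, which tends to $0$ in $L^p_{\rm loc}$ by dominated convergence. So $f_\varepsilon$ converges in $W^{1,p}_{\rm loc}$ to a constant, and this constant is $0$ because $u\ne0$. A subsequence then tends to $0$ q.e., so $\{u=0\}$ is polar.

(iii) For $v\in C_c^\infty$, take $\eta=|v|$ in (4), use (i), and let $\varepsilon\downarrow0$. The inequality extends to $X$ by Section 2. $\square$

### Proof of Theorem 1

Let $p<n$ and put $r=1+q\in(1,p)$. By Proposition 3, the two conditions in (2) say exactly that $\sigma$ satisfies $(T_r)$ and that $\mu$ satisfies $(T_1)$. The latter is equivalent to $\mu\in X^*$.

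**Necessity.** Let $u$ be a positive solution. It is nonzero because $\omega_u\ne0$. Since $\mu\le\omega_u$, Lemma 4(i) shows that $\mu$ satisfies $(T_1)$. Since $0<u<\infty$ $\sigma$-a.e. and $u^q\sigma\le\omega_u$, Hölder's inequality and Lemma 4 give, for $\varphi\in C_c^\infty$,
$$\int|\varphi|^r\,d\sigma\le\Big(\int|\varphi|^pu^{r-p}\,d\sigma\Big)^{r/p}\Big(\int u^r\,d\sigma\Big)^{1-r/p}\le\|\varphi\|^r\,\|u\|^{p-r}.$$
So $\sigma$ satisfies $(T_r)$.

**Existence.** Assume (2). Then $\sigma$ and $\mu$ vanish on polar sets, and
$$J(v)=\frac1p\|v\|^p-\frac1r\int|v|^r\,d\sigma-\int v\,d\mu$$
is well defined on $X$. It is coercive because $1<r<p$. It is sequentially weakly lower semicontinuous by the compactness in Proposition 3. So $J$ has a minimizer $u$, and we may take $u\ge0$ because $J(|u|)\le J(u)$.

The Euler–Lagrange equation of $J$ at $u$ is (1), and $u\in L^r(\sigma)\subset L^q_{\rm loc}(\sigma)$. If $0\le\varphi\in C_c^\infty$ and $\int\varphi^rd\sigma>0$, then $J(t\varphi)<0$ for small $t>0$. Hence $u\ne0$. By Lemma 4(ii), $u>0$ q.e., and therefore $\sigma$-a.e.

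**Uniqueness.** Assume (2), and let $u,v$ be nonzero solutions. Both are positive and finite q.e., hence $(\sigma+\mu)$-a.e. By Lemma 4,
$$\int v^pu^{1-p}\,d\omega_u\le\|v\|^p=\int v\,d\omega_v,\qquad\int u^pv^{1-p}\,d\omega_v\le\|u\|^p=\int u\,d\omega_u .$$
All terms are finite. Adding and rearranging,
$$\int(v^p-u^p)(u^{r-p}-v^{r-p})\,d\sigma+\int(v^p-u^p)(u^{1-p}-v^{1-p})\,d\mu\le0 .$$
Both integrands are nonnegative and vanish only where $u=v$. Thus $u=v$ $\sigma$-a.e., so $\omega_u=\omega_v$. Testing both equations with $u-v$ gives
$$\int\big(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v\big)\cdot(\nabla u-\nabla v)\,dx=0 .$$
Since $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, $u=v$ in $X$. This proves (a) and (b).

**The case $p\ge n$.** We use two basic properties of a nonnegative $p$-superharmonic function $u$ [HKM, Chapter 7]. Each truncation $u_k=\min(u,k)$ lies in $W^{1,p}_{\rm loc}$ and satisfies $-\Delta_pu_k\ge0$. Also, $u$ is determined by its values a.e.

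Let $u$ be a supersolution. For $R>1$ put $\eta_R(x)=\min\{1,(2-\log|x|/\log R)_+\}$. Then $\eta_R=1$ on $B(0,R)$, and since $p\ge n$,
$$\int|\nabla\eta_R|^p\,dx\le(\log R)^{-p}\int_{R<|x|<R^2}|x|^{-n}\,dx=C(\log R)^{1-p}\to0\qquad(R\to\infty).$$
By (5) applied to $u_k$, we get $\nabla u_k=0$ for every $k$. So $u$ is constant and $u^q\sigma+\mu\le-\Delta_pu=0$. As $\sigma\ne0$, this forces $u=0$, and also $\mu=0$. $\square$

## Appendix. The linear companion theorems

Theorems 1.2 and 1.3 of [SV] concern two linear settings:

- $L=(-\Delta)^\alpha$ on $\mathbb R^n$ with $0<\alpha<n/2$, the space $\mathcal H=\dot H^\alpha$, and the Riesz kernel $G$ of order $2\alpha$;
- $L=-\Delta$ on a domain $\Omega$ with Green function $G$, and $\mathcal H=\dot W^{1,2}_0(\Omega)$.

**Theorem 5.** *Let $0<q<1$ and $\sigma,\mu\ne0$. The equation $Lu=\sigma u^q+\mu$ has a positive solution in $\mathcal H\cap L^q_{\rm loc}(\sigma)$ if and only if $G\sigma\in L^{\frac{1+q}{1-q}}(\sigma)$ and $\mu\in\mathcal H^*$. The solution is unique.*

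In [SV] uniqueness is stated for $\alpha\le1$; for all $\alpha$ see [V2]. Below, the iteration is that of [SV], the uniqueness argument is in the spirit of [BK], and the maximum principle is used in the spirit of [GV].

*Proof.* Write $[\omega]^2=\int G\omega\,d\omega$. We use three facts of classical potential theory [L, D].

- **(L1)** $\int G\nu\,d\omega=\int G\omega\,d\nu\le[\nu][\omega]$.
- **(L2)** $\omega\in\mathcal H^*$ if and only if $[\omega]<\infty$. In that case $\omega$ vanishes on sets of capacity zero, and $G\omega$ is the quasicontinuous solution in $\mathcal H$ of $Lu=\omega$.
- **(L3)** There is a constant $\kappa$ such that $G\nu\le t$ $\nu$-a.e. implies $G\nu\le\kappa t$ everywhere.

By (L2), the positive solutions are the functions $u=G\omega_u$ with $[\omega_u]<\infty$. Put $r=1+q$, $\beta=1/(1-q)$ and $s=\beta r$, so that $2/r'+1/s=1$ and $s=2\beta-1$. The symmetry of $G$ and the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ give
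$$[f\nu]^2\le\int f^2\,G\nu\,d\nu\qquad(f\ge0). \tag{6}$$
Both directions pass through the estimates
$$[f\sigma]\le K\|f\|_{L^{r'}(\sigma)},\qquad\|G\omega\|_{L^r(\sigma)}\le K[\omega], \tag{7}$$
for all $f\ge0$ and all measures $\omega$. The first implies the second by (L1) and duality.

*Existence.* If $G\sigma\in L^s(\sigma)$, then (6) and Hölder's inequality give (7). Define $\omega_0=\mu$ and $\omega_{j+1}=(G\omega_j)^q\sigma+\mu$. These measures increase, and $[\omega_{j+1}]\le K^r[\omega_j]^q+[\mu]$. Since $q<1$, the numbers $[\omega_j]$ are bounded. By monotone convergence, $u=\lim G\omega_j\ge G\mu>0$ is a solution.

*Uniqueness.* By induction on $j$, any positive solution $v$ satisfies $v\ge u$. By (L1),
$$0=\int v\,d\omega_u-\int u\,d\omega_v=\int u^qv^q(v^{1-q}-u^{1-q})\,d\sigma+\int(v-u)\,d\mu .$$
So $u=v$ $\sigma$-a.e., and hence $u=G\omega_u=G\omega_v=v$.

*Necessity.* If $u$ is a positive solution, then $[\mu]\le[\omega_u]$ and $\int u^rd\sigma\le[\omega_u]^2$. Since $G(u^q\sigma)\le u$, applying (6) to $fu^{-q}$ and $\nu=u^q\sigma$ gives $[f\sigma]^2\le\int f^2u^{1-q}d\sigma$. As $u^{1-q}\in L^s(\sigma)$, (7) follows.

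Let $\sigma_N$ be the restriction of $\sigma$ to $\{1/N\le u\le N\}$, and let $V=G\sigma_N$. The measure $\sigma_N$ is finite and $V\le N^qu$, so $E:=\int V^sd\sigma_N<\infty$. Put $\nu=V^{\beta-1}\sigma_N$. By (6), $[\nu]^2\le E$.

By (L3), the restriction of $\sigma_N$ to $\{V\le t\}$ has potential at most $\kappa t$. Hence $G\nu\ge t^{\beta-1}(V-\kappa t)$ for every $t>0$. Choosing $t=V(x)/(2\kappa)$ gives $G\nu\ge cV^\beta$ $\sigma_N$-a.e., with $c=c(q,\kappa)>0$. Now (7) yields $cE^{1/r}\le KE^{1/2}$. Since $r<2$, this bounds $E$ independently of $N$. Let $N\to\infty$. $\square$
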